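\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{\bf The global mean speed of bistable transition fronts in $\R^N$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Hamel proved that every bistable transition front in $\R^N$ has a global mean speed, equal to the absolute value of the speed of the planar front. We give a short and elementary proof of this theorem under its original hypotheses. The proof uses one explicit subsolution, which handles expanding and shrinking balls alike, whatever the sign of the planar speed. It yields one inequality for the distance from a point to the interfaces, and both bounds on the mean speed are special cases of that inequality.
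\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}

We study the speed of propagation of front-like solutions of
\begin{equation}\label{eq}
u_t=\Delta u+f(u),\qquad (t,x)\in\R\times\R^N,
\end{equation}
in any dimension $N\ge1$. Solutions are classical and take values in $[0,1]$. The function $f$ belongs to $C^1([0,1])$ and satisfies
\begin{equation}\label{f}
f(0)=f(1)=0,\qquad f'(0)<0,\qquad f'(1)<0.
\end{equation}
It may have any number of zeros in $(0,1)$. The model case is $f(s)=s(1-s)(s-\theta)$ with $0<\theta<1$.

Our purpose is to give a simple proof of the main theorem of Hamel~\cite{h}, which says that all transition fronts between the stable states $0$ and $1$ move at the same mean speed. We begin with the objects that appear in this statement.

\subsection{Standard traveling fronts}\label{sec11}

A planar front is a solution $\phi(x\cdot e-c_ft)$ of~\eqref{eq}, where $|e|=1$, $c_f\in\R$, and $\phi:\R\to[0,1]$ satisfies
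\begin{equation}\label{phi}
\phi''+c_f\phi'+f(\phi)=0\ \text{ in }\R,\qquad \phi(-\infty)=1,\qquad\phi(+\infty)=0.
\end{equation}
{\it As in~{\rm\cite{h}}, our standing assumptions are~\eqref{f} and the existence of a solution $(c_f,\phi)$ of~\eqref{phi}.} Such a solution exists, for example, if $f$ has exactly one zero in $(0,1)$. The speed $c_f$ is unique, and it may be positive, negative or zero~\cite{aw,fm}.

We need two classical facts about the profile:
\begin{equation}\label{facts}
\phi'<0\ \text{ in }\R,\qquad \phi'(z)\text{ and }\phi''(z)\text{ tend to $0$ exponentially as }|z|\to+\infty.
\end{equation}
For the first, see~\cite{fm}. The second holds because, by~\eqref{f}, the points $(0,0)$ and $(1,0)$ are hyperbolic saddles in the phase plane of~\eqref{phi}.

For $N\ge2$, equation~\eqref{eq} can have many other fronts. Some have conical or pyramidal level sets~\cite{hmr,nt,t}, and some change shape over time~\cite{gw,h}. The following notion, due to Berestycki and Hamel~\cite{bh}, includes all of these.

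\subsection{Transition fronts and their global mean speed}\label{sec12}

We write $B(p,r)$ for the open ball with center $p$ and radius $r$. For $E,F\subset\R^N$, let $d(E,F)=\inf\{|x-y|:x\in E,\ y\in F\}$ and $d(x,F)=d(\{x\},F)$.

\begin{defi}[\cite{bh,h}]\label{def}
A solution $u:\R\times\R^N\to(0,1)$ of~\eqref{eq} is a transition front connecting $0$ and $1$ if there are sets $\Omega_t^+$, $\Omega_t^-$, $\Gamma_t$ $(t\in\R)$ with the following properties.
\begin{itemize}
\item[\rm(a)] The sets $\Omega_t^\pm$ are open and disjoint, each has boundary $\Gamma_t$, each contains points arbitrarily far from $\Gamma_t$, and $\R^N=\Omega_t^+\cup\Gamma_t\cup\Omega_t^-$.
\item[\rm(b)] For each $A>0$ there is $D>0$ such that, for all $t\in\R$ and $x\in\Gamma_t$, there are points $p^\pm\in\Omega_t^\pm$ with $|p^\pm-x|\le D$ and $d(p^\pm,\Gamma_t)\ge A$.
\item[\rm(c)] For each $\delta>0$ there is $M\ge0$ such that, whenever $d(x,\Gamma_t)\ge M$, one has $u(t,x)\ge1-\delta$ if $x\in\Omega_t^+$, and $u(t,x)\le\delta$ if $x\in\Omega_t^-$.
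\item[\rm(d)] Each $\Gamma_t$ is covered by a number of rotated continuous graphs that is bounded independently of $t$.
\end{itemize}
The front has global mean speed $\gamma$ if $d(\Gamma_t,\Gamma_s)/|t-s|\to\gamma$ as $|t-s|\to+\infty$.
\end{defi}

By~(a) and connectedness, $\Gamma_t$ is nonempty, and a ball that misses $\Gamma_t$ lies in $\Omega_t^+$ or in $\Omega_t^-$. Property~(d) will not be used.

\section{Main result}\label{sec2}

\begin{theo}[Hamel \cite{h}]\label{main}
Under the standing assumptions, every transition front of~\eqref{eq} connecting $0$ and $1$ has global mean speed $|c_f|$. More precisely, given such a front and $\eps>0$, there is $C>0$ such that, for all $t<s$,
\begin{equation}\label{bounds}
(|c_f|-\eps)(s-t)-C\ \le\ d(\Gamma_t,\Gamma_s)\ \le\ \sup_{y\in\Gamma_s}d(y,\Gamma_t)\ \le\ (|c_f|+\eps)(s-t)+C.
\end{equation}
\end{theo}

This is the theorem of~\cite[Section~2.2]{h}. The classification of almost-planar fronts and the construction of non-standard fronts in~\cite{h} are independent of it and are not treated here.

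The original proof~\cite[Section~4]{h} rests on two separate propagation lemmas, one for expanding balls and one for shrinking balls. Each starts with an ODE and heat kernel estimate that brings the solution close to a stable state. Each then builds a barrier from a cutoff of $|x|$, exponential corrections of the amplitude and of the phase, and the sign of $\phi''$ in one tail. The theorem follows by several arguments by contradiction, with the case $c_f=0$ treated apart.

Later work extends the result to exterior and branched domains~\cite{ghs}, bounds the speed in periodic media~\cite{g}, and relates it to an eikonal equation for blow-down limits of level sets~\cite{w}. These papers assume that the planar or pulsating fronts have nonzero speed.

Our proof uses only the function
\[
w(t,x)=\phi\Big(\frac{|x|^2-r(t)^2}{2r(t)}\Big)-\delta,
\]
where $r$ is affine and $\delta$ is a constant. Three observations make this enough.
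\begin{itemize}
\item A transition front is already as close as we like to $0$ and to $1$ on balls as large as we like. No preliminary estimate is needed, and $\delta$ need not decay: a small loss of speed compensates for it.
\item The quadratic phase is smooth at the origin, so there is no cutoff. The error it creates is exactly $1/r$ times a bounded function of the phase.
\item The computation does not depend on the signs of $r'$ and $c_f$. One lemma thus applies to both $u$ and $1-u$, and gives one inequality,~\eqref{key}, from which both bounds follow.
\end{itemize}
The proof does not use the Cauchy problem, parabolic estimates or any stability theorem. The lemmas of~\cite{h} give more information on the Cauchy problem than Lemma~\ref{lem} below does, but the theorem does not require that information.

Several ingredients are borrowed. The plan of comparing $u$ with radial barriers centered at the points given by~(b) is Hamel's~\cite{h}. Lowering the profile, and using $f'<0$ in the tails and $\phi'<0$ in between, goes back to Fife and McLeod~\cite{fm}. Radial subsolutions with reduced speed go back to Aronson and Weinberger~\cite{aw}. Profiles composed with a smoothed distance function are standard for singular limits~\cite{bbs,ch}, and $(|x|^2-r^2)/(2r)$ is a familiar substitute for the signed distance to a sphere. A first-contact argument with a lowered, almost radial front appears in the work of Guo, Hamel and Rossi~\cite{ghr}; see also~\cite{r}. What we add is the reduction of the whole theorem to the identity~\eqref{id} and the inequality~\eqref{key}.

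\medskip
\noindent{\bf Outline of the paper.} Section~\ref{sec31} contains the lemma on moving balls, and Section~\ref{sec32} derives Theorem~\ref{main} from it.

\section{Determination of the global mean speed}\label{sec3}

\subsection{The key lemma}\label{sec31}

The lemma says that a large ball on which $u$ is close to $1$ persists if its radius changes at any rate $k<c_f$. The ball may grow or shrink.

\begin{lem}\label{lem}
For every real number $k<c_f$ there are $\delta\in(0,1/4]$ and $R>0$ with the following property. Let $u$ be a solution of~\eqref{eq}, let $p\in\R^N$ and $t_0<t_1$, and let $r_0,r_1\ge R$ satisfy $r_1=r_0+k(t_1-t_0)$. Then
\[
u(t_0,\cdot)\ge1-\delta\ \text{ in }B(p,r_0+R)\quad\Longrightarrow\quad u(t_1,\cdot)>\tfrac12\ \text{ in }B(p,r_1).
\]
\end{lem}

\noindent{\bf Proof.} After translations, we may assume that $p=0$ and $\phi(0)=3/4$.

\medskip
{\it Step 1: choice of $\delta$ and $R$.} By~\eqref{f}, there are $\mu>0$ and $\eta\in(0,1/4]$ such that $f'\le-\mu$ on $[0,\eta]\cup[1-2\eta,1]$. Let $L=\max|f'|$, and let $\kappa>0$ be the minimum of $-\phi'$ on the compact interval $\{\eta\le\phi\le1-\eta\}$. Choose $\delta\in(0,\eta]$ with $(L+\mu)\delta\le(c_f-k)\kappa$. Then
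\begin{equation}\label{gain}
(c_f-k)\phi'+f(\phi)-f(\phi-\delta)\le-\mu\delta\quad\text{ wherever }\phi\ge\delta.
\end{equation}
Indeed, where $\eta\le\phi\le1-\eta$, the left side is at most $-(c_f-k)\kappa+L\delta$. At the other points, the first term is negative and $f'\le-\mu$ on $[\phi-\delta,\phi]$. Next, by~\eqref{facts}, we can choose $R>0$ so large that
\begin{equation}\label{R}
\phi(R)<\delta\quad\text{ and }\quad\sup_{z\in\R}\big|(N+kz)\phi'(z)+2z\phi''(z)\big|<\mu\delta R.
\end{equation}

{\it Step 2: the subsolution.} On $[t_0,t_1]\times\R^N$, set
\[
r=r_0+k(t-t_0),\qquad z=\frac{|x|^2-r^2}{2r},\qquad w=\phi(z)-\delta.
\]
We have $r\ge R$, since $r$ is affine with end values $r_0$ and $r_1$. Moreover,
\[
z_t=-k\Big(1+\frac zr\Big),\qquad|\nabla z|^2=1+\frac{2z}r,\qquad\Delta z=\frac Nr.
\]
Hence~\eqref{phi} gives
\begin{equation}\label{id}
w_t-\Delta w=(c_f-k)\phi'(z)+f(\phi(z))-\frac{(N+kz)\phi'(z)+2z\phi''(z)}{r}.
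\end{equation}
By~\eqref{gain} and~\eqref{R}, it follows that
\begin{equation}\label{sub}
w_t-\Delta w<f(w)\quad\text{ wherever }w\ge0.
\end{equation}

{\it Step 3: comparison.} Since $z=|x|-r+(|x|-r)^2/(2r)\ge|x|-r$, we have $w<0$ wherever $|x|\ge r+R$. Also $w<1-\delta$ everywhere. So the set $\{w\ge u\}\subset[t_0,t_1]\times\R^N$ is compact and, by hypothesis, has no point with $t=t_0$. If it were nonempty, then at one of its points with least $t$ we would have $w=u\ge0$, $w_t\ge u_t$ and $\Delta w\le\Delta u$. This would give $w_t-\Delta w\ge f(w)$, contrary to~\eqref{sub}. Thus $u>w$. Finally, $z<0$ when $t=t_1$ and $|x|<r_1$, and there $w>\phi(0)-\delta\ge1/2$.\hfill$\Box$

\subsection{Proof of Theorem~\ref{main}}\label{sec32}

Let $u$ be a transition front, fix $\eps>0$, and write $u^+=u$ and $u^-=1-u$. The function $u^-$ solves~\eqref{eq} with the nonlinearity $v\mapsto-f(1-v)$. This nonlinearity satisfies~\eqref{f} and has the planar profile $1-\phi(-z)$, with speed $-c_f$. So Lemma~\ref{lem} applies to $u^\pm$ with $k=\pm c_f-\eps$. The lemma stays true when $\delta$ is decreased and $R$ is increased, so we may use the same $\delta$ and $R$ for both signs. Let $M$ be given by~(c) for this $\delta$, put $A=2R+M$, and let $D$ be given by~(b) for this $A$.

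\medskip
{\it Step 1: an inequality for distances.} We claim that, for either sign, if $t<s$, $p\in\Omega_t^\pm$ and $d(p,\Gamma_t)\ge A$, then
\begin{equation}\label{key}
d(p,\Gamma_s)\ \ge\ d(p,\Gamma_t)+(\pm c_f-\eps)(s-t)-A-D.
\end{equation}
Put $r_0=d(p,\Gamma_t)-R-M\ge R$ and $r_1=r_0+(\pm c_f-\eps)(s-t)$. The right side of~\eqref{key} equals $r_1-R-D$, so we may assume that $r_1\ge R$. The ball $B(p,r_0+R)$ lies in $\Omega_t^\pm$, at distance at least $M$ from $\Gamma_t$. Hence $u^\pm(t,\cdot)\ge1-\delta$ in this ball, and Lemma~\ref{lem} gives $u^\pm(s,\cdot)>1/2$ in $B(p,r_1)$. By~(b) and~(c), every point of $\Gamma_s$ is within distance $D$ of a point where $u^\pm(s,\cdot)\le\delta<1/2$, that is, of a point outside $B(p,r_1)$. Therefore $d(p,\Gamma_s)\ge r_1-D$, which proves~\eqref{key}.

\medskip
{\it Step 2: the lower bound.} Let $t<s$ and $x\in\Gamma_t$. Choose the sign so that $\pm c_f=|c_f|$, and apply~\eqref{key} to the point $p=p^\pm$ given by~(b). We obtain
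\[
d(x,\Gamma_s)\ge d(p,\Gamma_s)-D\ge(|c_f|-\eps)(s-t)-2D.
\]

{\it Step 3: the upper bound.} Let $t<s$ and $y\in\Gamma_s$. Either $d(y,\Gamma_t)<A$, or~\eqref{key} applies to $p=y$ for one of the two signs, with left side $0$. In both cases,
\[
d(y,\Gamma_t)\le(|c_f|+\eps)(s-t)+A+D.
\]

Since $\Gamma_s\ne\emptyset$, these two bounds give~\eqref{bounds} with $C=A+2D$. Dividing by $s-t$, letting $s-t\to+\infty$ and then $\eps\to0$ completes the proof.\hfill$\Box$

\begin{rem}{\rm
In~\cite{h}, the limit $|c_f|$ is also obtained with $d$ replaced by
\[
\widetilde d(E,F)=\min\Big(\sup_{x\in E}d(x,F),\ \sup_{y\in F}d(y,E)\Big).
\]
This follows from~\eqref{bounds} too, because $\widetilde d(\Gamma_t,\Gamma_s)$ lies between its two middle terms.}
\end{rem}

\begin{thebibliography}{99}
\bibitem{aw} D.~G. Aronson and H.~F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, Adv. Math. 30 (1978), 33--76.
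\bibitem{bbs} G. Barles, L. Bronsard and P.~E. Souganidis, Front propagation for reaction-diffusion equations of bistable type, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 9 (1992), 479--496.
\bibitem{bh} H. Berestycki and F. Hamel, Generalized transition waves and their properties, Comm. Pure Appl. Math. 65 (2012), 592--648.
\bibitem{ch} X. Chen, Generation and propagation of interfaces in reaction-diffusion equations, J. Differential Equations 96 (1992), 116--141.
\bibitem{fm} P.~C. Fife and J.~B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, Arch. Ration. Mech. Anal. 65 (1977), 335--361.
\bibitem{g} H. Guo, Propagating speeds of bistable transition fronts in spatially periodic media, arXiv:1706.03642.
\bibitem{ghr} H. Guo, F. Hamel and L. Rossi, Reaction-diffusion equations in periodic media: convergence to pulsating fronts, arXiv:2505.19726.
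\bibitem{ghs} H. Guo, F. Hamel and W.-J. Sheng, On the mean speed of bistable transition fronts in unbounded domains, J. Math. Pures Appl. 136 (2020), 92--157.
\bibitem{gw} H. Guo and K. Wang, Some new bistable transition fronts with changing shape, arXiv:2404.09237.
\bibitem{h} F. Hamel, Bistable transition fronts in $\R^N$, Adv. Math. 289 (2016), 279--344. Section numbers refer to the preprint arXiv:1302.4817.
\bibitem{hmr} F. Hamel, R. Monneau and J.-M. Roquejoffre, Existence and qualitative properties of multidimensional conical bistable fronts, Discrete Contin. Dyn. Syst. 13 (2005), 1069--1096.
\bibitem{nt} H. Ninomiya and M. Taniguchi, Existence and global stability of traveling curved fronts in the Allen--Cahn equations, J. Differential Equations 213 (2005), 204--233.
\bibitem{r} L. Rossi, Freidlin--G\"artner formula and asymptotic profile in reaction-diffusion equations, arXiv:2604.27556.
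\bibitem{t} M. Taniguchi, Traveling fronts of pyramidal shapes in the Allen--Cahn equations, SIAM J. Math. Anal. 39 (2007), 319--344.
\bibitem{w} K. Wang, Lipschitz property of bistable or combustion fronts and its applications, arXiv:2010.11615.
\end{thebibliography}

\end{document}
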